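\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Arc}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The flexibility of whips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we construct weak solutions of the equations of an inextensible string (a whip) which exist for all time. We also find how regular the tension must be in order for weak solutions to be unique and to conserve energy. The central result is an analogue for whips of the Nash--Kuiper theorem~\cite{nash, kuiper}. Our curves lie in $\R^2$, which we sometimes identify with $\mathbb{C}$.

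A whip subject to no external force traces out a geodesic of the $L^2$ metric on the space $\Arc$ of unit-speed curves. Its position $\eta(t,s)$ and tension $\sigma(t,s)$ satisfy
\begin{align}
\eta_{tt} &= \partial_s(\sigma\eta_s), \label{evolution}\\
\abs{\eta_s} &= 1. \label{constraint}
\end{align}
The initial data $\eta(0)=\gamma$ and $\eta_t(0)=w$ are called \emph{compatible} if $\abs{\gamma'}\equiv1$ and $\langle\gamma',w'\rangle\equiv0$. We hold one end fixed and leave the other free. Following Preston~\cite{motion, geometry} we reflect through the fixed end, so that $s\in[-1,1]$, $\eta$ is odd, $\sigma$ is even, and $\sigma(t,\pm1)=0$.

Preston proved in \cite{motion} that smooth solutions exist for a short time. In \cite{geometry} he compared the geometry of $\Arc$ with Arnold's geometry of ideal fluids, showing among other things that the curvature is positive. Iguchi and Takayama~\cite{IT1, IT2} have extended the local theory to hanging and closed strings. The computations of Thess et al.~\cite{thess} indicate that smooth solutions break down in finite time, which makes it natural to look for weak ones; see Reeken~\cite{reeken} and Serre~\cite{serre} for jump conditions and a relaxed model. The only general global existence theorem I know of is due to \c{S}eng\"ul and Vorotnikov~\cite{SV}, and their solutions are generalized Young measures rather than functions. For ideal fluids much more is known. De Lellis and Sz\'ekelyhidi~\cite{DS1, DS2} adapted Nash's method to the Euler equations, and Wiedemann~\cite{wiedemann} used their work to get global weak solutions, of bounded but not conserved energy, from given data. We will see that the analogy with fluids extends to these phenomena.

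In Section \ref{shortsection} we define weak geodesics and \emph{short motions}, which are smooth solutions of \eqref{evolution} with positive tension and $\abs{\eta_s}<1$. Our plan is to lengthen a short motion by wrinkling it, while keeping \eqref{evolution} exactly true. The difficulty is that a wrinkle is a traveling wave, and cannot be cut off without an external force. In Sections \ref{patchsection} and \ref{wavesection} we show that a tiny oscillation of the tension can take the place of this force. Equation \eqref{evolution} becomes semilinear in characteristic coordinates, and there a resonance allows us to switch on and off a wave of any desired profile.

In Section \ref{hsection} we prove the $h$-principle (Theorem \ref{hprinciple}): every short motion with nondegenerate data is a uniform limit of weak geodesics. These are $C^1$ away from the two ends of the whip, so they have no kinks or folds there. Their tension is positive, and it can be given any modulus of continuity $\omega$ for which $\omega(r)/r\to\infty$ as $r\to0$.

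In Section \ref{globalsection} we deduce global existence (Theorem \ref{global}). Smooth compatible data give rise to infinitely many such weak geodesics on $0\le t<\infty$, provided there is no interval on which $\gamma''$ and $w'$ both vanish. These solutions have bounded velocity, but as in \cite{wiedemann} their energy is allowed to increase. We also find a dense set of rougher data for which there are infinitely many weak geodesics that dissipate energy everywhere, on a finite time interval (Theorem \ref{dissipative}). Such geodesics can follow the straight chord between any two arcs as closely as we like, in spite of the curvature of $\Arc$.

In Section \ref{rigidsection} we show that the condition on $\omega$ is sharp. A weak geodesic with Lipschitz tension conserves energy. Moreover a weak geodesic whose energy never exceeds its initial value agrees with the smooth solution as long as the latter exists. Finally in Appendix \ref{circleappendix} we carry all the results over to closed strings, for which our solutions are $C^1$ everywhere.

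Several of the ingredients are borrowed. The iteration is Nash's, the corrugation is of Kuiper's type, and Lemma \ref{zeros} is a version of Gromov's construction of loops with prescribed average~\cite{gromov}. The expansions are those of geometric optics~\cite{lax}, and the resonance is a three-wave interaction of the kind studied by Majda and Rosales~\cite{MR}. Steering by fast oscillations is a standard device of control theory~\cite{SL}. Chen, Vasseur, and Yu~\cite{CVY} used convex integration to build continuous solutions of certain $2\times2$ hyperbolic systems in one space dimension, and like them we keep one defect for each characteristic family. Brenier~\cite{brenier} found the weak closure of the set of relativistic strings. Neither of these last two results applies to \eqref{evolution}--\eqref{constraint}.

\section{Weak geodesics and short motions}\label{shortsection}

Let $0<T\le\infty$. Throughout we write
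$$ \sigma_0=1-s^2,\qquad \Omega=(0,T)\times(0,1),\qquad u=\eta_s,\qquad v=\eta_t,\qquad a=\sqrt{\sigma}. $$
Whatever we construct on $\Omega$ is extended to $s<0$ by symmetry.

A \emph{weak geodesic} is a pair $(\eta,\sigma)$ on $(0,T)\times[-1,1]$ with the following properties: $\eta$ is odd and Lipschitz, with $\abs{u}=1$ almost everywhere; $t\mapsto v(t)$ is continuous into $L^2$; $\sigma$ is even and measurable, with $0\le\sigma\lesssim\sigma_0$; and
\begin{equation}\label{weakform}
\iint \langle v,\xi_t\rangle-\sigma\langle u,\xi_s\rangle\,ds\,dt=0\qquad\text{for all }\xi\in C_c^\infty\big((0,T)\times[-1,1],\R^2\big).
\end{equation}
It has data $(\gamma,w)$ if $(\eta,v)\to(\gamma,w)$ in $L^2$ as $t\to0$. Note that $\eta$ determines $\sigma$, because $\sigma u=-\partial_t\int_s^1v$. The \emph{energy production} is the distribution
\begin{equation}\label{weakD}
D=\partial_t\big(\tfrac12\abs{v}^2\big)-\partial_s\big(\sigma\langle u,v\rangle\big).
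\end{equation}
Here again test functions need not vanish at $s=\pm1$, so that $\frac{d}{dt}\int\frac12\abs{v}^2\,ds=\int D\,ds$.

A \emph{short motion} is a solution $(\eta,\sigma)$ of \eqref{evolution} with the same symmetries, smooth on the closed strip, such that $\sigma/\sigma_0$ is smooth and positive and the \emph{defect} $\rho=1-\abs{u}^2$ is positive for $t>0$. If $T=\infty$ we also require that $\sigma$ be independent of $t$ for large $t$ and that $\inf_{t\ge1}\rho>0$.

Part of the defect will be spent on waves moving left and the rest on waves moving right. So we equip each short motion with a splitting
$$ \rho=\rho_++\rho_-,\qquad \rho_\pm=\tfrac12(\rho\pm j)>0\quad\text{for }t>0, $$
where $j\in C_c^\infty(\Omega)$ is extended to be odd. We take $j=0$ unless something else has been specified. The energy production of a short motion is defined to be
\begin{equation}\label{shortD}
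D=\partial_t\big(\tfrac12\abs{v}^2+\tfrac12\sigma\rho\big)-\partial_s\big(\sigma\langle u,v\rangle+a^3j\big)=a\,\partial_t(a\rho)-\partial_s(a^3j),
\end{equation}
where the second equality follows from \eqref{evolution}.

Fix once and for all a positive increasing function $\omega$ on $(0,1]$ with $\omega(r)/r\to\infty$ as $r\to0$. Let $[f]_\omega$ be the supremum of $\abs{f(p)-f(p')}/\omega(\abs{p-p'})$ over points of the $(t,s)$-strip with $0<\abs{p-p'}\le1$. We measure the distance between two motions by
\begin{equation}\label{distance}
d=\sup\Big(\abs{\tilde\eta-\eta}+\frac{\abs{\tilde\sigma-\sigma}+\abs{\tilde D-D}}{\sigma_0}\Big)+[\tilde\sigma-\sigma]_\omega.
\end{equation}

We will often need to solve the linear equation
\begin{equation}\label{linear}
\xi_{tt}+\Leg_\sigma\xi=F,\qquad \Leg_\sigma=-\partial_s(\sigma\partial_s).
\end{equation}
If $s$ is viewed as the height function on $S^2$, then smooth functions on $[-1,1]$ are exactly the smooth axisymmetric functions on $S^2$, and $\Leg_\sigma=-\operatorname{div}\big((\sigma/\sigma_0)\nabla\big)$. Thus \eqref{linear} is an ordinary wave equation on a compact manifold. It has unique smooth solutions, which on bounded time intervals depend smoothly on $\sigma/\sigma_0$, $F$, and the data in the $C^\infty$ topology. Supports propagate along \emph{causal} curves, those with $\abs{ds/dt}\le a$. Once $F=0$ and $\sigma$ is independent of $t$, the conserved quantities $\norm{\Leg_\sigma^{k/2}\xi_t}^2_{L^2}+\norm{\Leg_\sigma^{(k+1)/2}\xi}^2_{L^2}$ bound all derivatives of an odd solution uniformly in time.

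In particular, suppose we replace $\sigma$ by $\sigma+\kappa\phi$, with $\phi\in C_c^\infty(\Omega)$ and $\kappa$ small, and keep the data and $j$. Nothing changes near $t=0$, so we get a new short motion, and it converges to the old one uniformly with all derivatives as $\kappa\to0$. We call a finite sequence of such operations a \emph{small change of tension}.

We say that $(\gamma,w)$ is \emph{nondegenerate} if $\gamma'$ never vanishes, and there is no interval on which $\gamma'$ and $w'$ are both orthogonal to a fixed nonzero vector. For compatible data this just says that $\gamma''$ and $w'$ do not both vanish on an interval.

\begin{lemma}\label{independent}
Consider a short motion with nondegenerate data, and finitely many nonempty open sets with compact closure in $\Omega$. By an arbitrarily small change of tension, we can make the four functions $1,t,\eta^1,\eta^2$ linearly independent on each of these sets.
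\end{lemma}

\begin{proof}
Independence is an open condition. Hence it suffices to take one set $B$, assume that the span $V$ of the four functions on $B$ has dimension less than four, and raise this dimension. Some function $f=c_0+c_1t+\langle e,\eta\rangle$ with $e\ne0$ vanishes on $B$. Choose $t_1>0$ with $B\subset\{t>t_1\}$, and let $\phi\in C_c^\infty(\Omega\cap\{t<t_1\})$. Let $f_\kappa$ be the same combination formed from the motion with tension $\sigma+\kappa\phi$. Then $f_\kappa/\kappa\to\xi$ on $B$, where $\xi$ solves \eqref{linear} with $F=\partial_s(\phi f_s)$ and zero data. If $\xi|_B\notin V$, the dimension goes up for all small $\kappa\ne0$.

Suppose instead that $\xi|_B\in V$ for every $\phi$. Take any $g\in C_c^\infty(B)$ orthogonal to $V$, extend it oddly, and let $z$ be the solution of $z_{tt}+\Leg_\sigma z=g$ which vanishes at times later than $B$. Then
$$ 0=\iint g\xi=-\iint\phi f_sz_s, $$
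so $z_s$ vanishes on the open set where $0<t<t_1$ and $f_s\ne0$. The closure of this set contains the line $t=0$, since otherwise $\langle e,\gamma'\rangle=\langle e,w'\rangle=0$ on an interval. Thus $z_s=z_{st}=0$ at $t=0$, and by oddness $z$ has zero initial data. Green's identity now shows that $g$ is orthogonal to every odd solution of the homogeneous equation. Since $g$ was arbitrary, every such solution restricts on $B$ to an element of $V$. This is impossible, as we may prescribe Cauchy data freely on a time slice through $B$.
\end{proof}

\section{The wave equation in characteristic coordinates}\label{patchsection}

\subsection{Patches}\label{coordinates}

Let $S\subset\Omega$ be compact. Choose $c\in(0,1)$ so that the closed $c$-neighborhood of $S$ lies in $\Omega$ and $c<a<1/c$ there. Given $(t_0,s_0)\in S$ and $0<R\le c^3/20$, define coordinates near $(t_0,s_0)$ by
$$ x_t=ax_s,\qquad y_t=-ay_s,\qquad x=-y=(s-s_0)/R\quad\text{when }t=t_0. $$
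The inverse map $\Psi=(t,s)$ takes the square $Q=[-3,3]^2$ onto a diamond contained in the box $\abs{t-t_0}\le3R/c$, $\abs{s-s_0}\le3R$. The image of $(-1,1)^2$ contains the closed disc of radius $cR/4$ about $(t_0,s_0)$. Because $R$ is small, a causal curve joining two points of the diamond stays in the coordinate neighborhood, so both $x$ and $y$ are nondecreasing along it. For the same reason no causal curve joins the diamond and its mirror image.

We have $\partial_x=t_x(\partial_t+a\partial_s)$ and $\partial_y=t_y(\partial_t-a\partial_s)$ with $t_x,t_y>0$. Hence for any function $f$,
$$ f_t\,ds+\sigma f_s\,dt=a(f_x\,dx-f_y\,dy). $$
The equation $f_{tt}=\partial_s(\sigma f_s)$ says that this form is closed. With $h=\sqrt a$, that is the same as $(hf)_{xy}=h_{xy}f$. Since $1$ and $t$ are solutions along with $\eta$, the $\R^4$-valued function $Y=h\,(1,t,\eta)$ satisfies the classical Moutard equation
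\begin{equation}\label{moutard}
Y_{xy}=qY
\end{equation}
for the scalar function $q=h_{xy}/h$.

Conversely let $Y$ be a smooth solution of \eqref{moutard} on $Q$, for any smooth $q$, with positive first component. Define $h$, $t$, $\eta$ by $Y=h\,(1,t,\eta)$, put $a=h^2$, and suppose that $t_x,t_y>0$. The form $a(t_x\,dx-t_y\,dy)$ is closed, so it equals $ds$ for a function $s$, whose value at the corner $(-3,-3)$ we always keep fixed. The map $\Psi=(t,s)$ has nonzero Jacobian, and along any segment in $Q$ either $t$ or $s$ is strictly monotone. So $\Psi$ is an embedding, and on its image $\eta$ solves \eqref{evolution} with $\sigma=a^2$. Its derivatives are given by
\begin{equation}\label{riemann}
V_+:=v+au=\frac{\eta_x}{t_x},\qquad V_-:=v-au=\frac{\eta_y}{t_y}.
\end{equation}
We call such a $Y$, together with a smooth splitting $\rho=\rho_++\rho_-$ into positive functions, a \emph{patch}. Its energy production is given by \eqref{shortD}.

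For patches we write $Y_n\rightsquigarrow Y$ if the following conditions hold.
\begin{enumerate}
\item $Y_n$ and its splitting equal those of $Y$ where $\min(x,y)\le-2$, and converge to them in $C^\infty$ where $\max(x,y)\ge2$.
\item $Y_n\to Y$ and $\Psi_n\to\Psi$ uniformly on $Q$.
\item As functions of $(t,s)$, on each compact subset of the interior of $\Psi(Q)$, we have $D_n\to D$ uniformly and $[\sigma_n-\sigma]_\omega\to0$.
\end{enumerate}
Such approximations can be composed by a diagonal argument. The next lemma puts them back into the whip. We write $\Delta_r=\Psi([-r,r]^2)$.

\begin{lemma}\label{gluing}
Let $Y$ be the patch of a short motion, and suppose $Y_n\rightsquigarrow Y$. For large $n$ there are short motions which equal the given one at all times before the diamond, are given by $Y_n$ on $\Delta_{2.5}$, and converge to the given one uniformly with all derivatives outside $\Delta_{2.2}$. They also converge in the distance $d$.
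\end{lemma}

\begin{proof}
For large $n$ the patch $Y_n$ defines functions $(\eta_n,\sigma_n,j_n)$ on $\Delta_{2.9}$. These equal $(\eta,\sigma,j)$ where $\min(x,y)\le-2$, and converge to it in $C^\infty$ outside $\Delta_{2.1}$. Take a cutoff $\chi$ equal to $1$ on $\Delta_{2.6}$ and supported in $\Delta_{2.8}$, and set
$$ (\hat\eta_n,\hat\sigma_n,\hat\jmath_n)=\chi\,(\eta_n,\sigma_n,j_n)+(1-\chi)(\eta,\sigma,j). $$
The error $F_n=\partial_t^2\hat\eta_n+\Leg_{\hat\sigma_n}\hat\eta_n$ tends to zero in $C^\infty$. Its support in $\Omega$ lies in the part $\Sigma$ of $\Delta_{2.8}$ where $\max(x,y)\ge2.6$.

With a second cutoff, choose $\sigma_n^\flat$ equal to $\hat\sigma_n$ outside $\Delta_{2.2}$ and converging to $\sigma$ in $C^\infty$ everywhere. Let $\xi_n$ solve \eqref{linear} with tension $\sigma_n^\flat$, source $-F_n$, and zero data. Then $\xi_n\to0$ uniformly with all derivatives. No causal curve for $\sigma$ leads from $\Sigma$ or its mirror image to $\Delta_{2.5}$, and by the Arzel\`a--Ascoli theorem the same holds for $\sigma_n^\flat$ when $n$ is large. Thus $\xi_n=0$ on $\Delta_{2.5}$, and so $\hat\eta_n+\xi_n$ solves \eqref{evolution} with tension $\hat\sigma_n$. We split its defect using $\hat\jmath_n$. The two parts are positive on $\Delta_{2.5}$ because $Y_n$ is a patch, and elsewhere because the change is small and vanishes near $t=0$.
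\end{proof}

\subsection{Nonplanar characteristics}

The values of $Y$ on a coordinate segment span $\R^4$ exactly when the corresponding curve $(t,\eta)$ in spacetime does not lie in a plane. This is the condition under which we will be able to control waves traveling along the segment.

\begin{lemma}\label{twisting}
Let $Y$ be a patch, and let $\Gamma=[x_1,x_2]\times\{y_0\}\subset(-2,2)^2$. Suppose that $Y$ spans $\R^4$ on each of four open sets $B_i\subset(x_1,x_2)\times(-2,y_0)$, whose projections to the $x$-axis are disjoint intervals. Then there are patches $Y_n\rightsquigarrow Y$, converging in $C^\infty(Q)$, which span $\R^4$ on $\Gamma$.
\end{lemma}

\begin{proof}
As in Lemma \ref{independent}, we suppose that the components of $Y|_\Gamma$ span a space $V$ of dimension at most three, and raise the dimension. Some $f=\langle e,Y\rangle$ with $e\ne0$ vanishes on $\Gamma$. Solve \eqref{moutard} with $q+\kappa p$ in place of $q$, keeping $\rho_-$ and the values on the sides $x=-3$ and $y=-3$. The derivative $\dot f$ at $\kappa=0$ vanishes on these sides and satisfies $\dot f_{xy}=q\dot f+pf$. It is enough to find $p$ supported in $(-2,2)^2$ with $\dot f|_\Gamma\notin V$.

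Each $B_i$ contains a point $P_i$ at which $f\ne0$. Choose $p$ so that $pf$ approximates the delta function at $P_i$. Then $\dot f|_\Gamma$ vanishes to the left of $B_i$. To the right of $P_i$ it approximates the Riemann function with pole $P_i$, which is continuous and equals $1$ on the vertical line through $P_i$. So $\dot f|_\Gamma$ is nonzero somewhere above $B_i$. The four functions obtained in this way are linearly independent, and one of them is not in $V$.
\end{proof}

\subsection{Oscillating patches}

From now on $\vartheta$ is a $2\pi$-periodic variable, and a bar denotes the average over $\vartheta$. If we add a vector $A=(A_0,A_1,A_2)\in\R\times\R\times\R^2$ to $Y_x$ while leaving $Y$ and $Y_y$ alone, then $t_x$, $V_+$, and $u$ are replaced by
\begin{equation}\label{newstate}
\tau^A=t_x+\frac{A_1-tA_0}{h},\qquad V_+^A=\frac1{\tau^A}\Big(\eta_x+\frac{A_2-A_0\eta}{h}\Big),\qquad u^A=\frac{V_+^A-V_-}{2a}.
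\end{equation}
These quantities depend only on $A$ modulo multiples of $Y$.

\begin{lemma}\label{oscillation}
Let $Y$ be a patch. Let $K\subset(-2,2)$ be compact and $J\subset(-2,2)$ a compact interval, such that $Y$ spans $\R^4$ on $\{x\}\times J$ for each $x\in K$. Let $A(x,y,\vartheta)$ be smooth and supported over $K\times J$, with
$$ \overline A=0,\qquad A_y=pY,\qquad \tau^A>0,\qquad \abs{u^A}^2<1-\rho_-, $$
where $p(x,y,\vartheta)$ is scalar. Then there are patches $Y^\lambda\rightsquigarrow Y$, as $\lambda\to\infty$, for which
$$ Y^\lambda-Y,\qquad Y^\lambda_x-Y_x-A(x,y,\lambda x),\qquad Y^\lambda_y-Y_y,\qquad \rho^\lambda_--\rho_- $$
are all $O(1/\lambda)$ uniformly on $Q$. The symmetric statement holds with $x,V_+,\rho_+$ and $y,V_-,\rho_-$ interchanged.
\end{lemma}

\begin{proof}
Take a bump function $\beta(y)\ge0$ which is positive on $J$ and supported in a slightly larger interval $J'\subset(-2,2)$. The matrix $G(x)=\int\beta\,Y\otimes Y\,dy$ is invertible near $K$. So for any $\R^4$-valued $F$ supported over $K\times J'$,
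\begin{equation}\label{gram}
p_F=-\beta\Big\langle Y,\,G^{-1}\!\int F\,dy\Big\rangle\qquad\text{satisfies}\qquad\int(p_FY+F)\,dy=0.
\end{equation}

We first solve \eqref{moutard} by formal series $\sum\lambda^{-k}Y_k(x,y,\lambda x)$ and $\sum\lambda^{-k}q_k(x,y,\lambda x)$, where $Y_0=Y$, $q_0=q+p$, and $\overline{q_k}=0$ for $k\ge1$. The equations to be solved are
\begin{equation}\label{hierarchy}
\partial_\vartheta\partial_yY_{k+1}+\partial_x\partial_yY_k=\sum_{i=0}^kq_iY_{k-i},\qquad k\ge0.
\end{equation}
Write $Y_k=\overline{Y_k}+W_k$. The case $k=0$ holds if $\partial_\vartheta W_1=A$. Suppose we know $Y_i$ and $q_i$ for $i<k$ as well as $W_k$, and that all their oscillating parts are supported over $K\times J'$. The average of \eqref{hierarchy} is
$$ \partial_x\partial_y\overline{Y_k}=q\overline{Y_k}+\sum_{i<k}\overline{q_iW_{k-i}}, $$
which we solve with zero values on $x=-3$ and $y=-3$. The solution vanishes where $\min(x,y)\le-2$. The rest of \eqref{hierarchy} has the form $\partial_\vartheta\partial_yW_{k+1}=q_kY+F$, where $F$ is known, has average zero, and is supported over $K\times J'$. Taking $q_k=p_F$, we get from \eqref{gram} a solution $W_{k+1}$ supported over $K\times J'$. This completes the induction.

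By Borel's lemma the two series are the Taylor series of smooth functions of $(x,y,\vartheta,1/\lambda)$ with the same support properties. Setting $\vartheta=\lambda x$ gives a function $q^\lambda$ and an approximate solution of \eqref{moutard}, whose error is $O(\lambda^{-N})$ in $C^N$ for every $N$. Let $Y^\lambda$ be the exact solution with coefficient $q^\lambda$ which equals $Y$ on $x=-3$ and $y=-3$. Since $q^\lambda$ is bounded and its derivatives grow only like powers of $\lambda$, the Volterra integral equation shows that the exact and approximate solutions also differ by $O(\lambda^{-N})$ in every $C^N$. This proves the three estimates on $Y^\lambda$.

Integrating $s_y=-at_y$ from $y=-3$ gives $\Psi^\lambda-\Psi=O(1/\lambda)$. Also $t_x^\lambda$ and $t_y^\lambda$ are bounded away from zero. Hence as a function of $(t,s)$, the difference $\sigma^\lambda-\sigma$ is $O(1/\lambda)$ and has bounded gradient. Therefore on compact sets
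$$ [\sigma^\lambda-\sigma]_\omega\lesssim\sup_{0<r\le1}\frac{\min(r,1/\lambda)}{\omega(r)}\to0. $$

It remains to choose the splitting so that $D^\lambda\to D$. We take $\rho_-^\lambda=\rho_-+\lambda^{-1}m(x,y,\lambda x)$, with $m$ to be determined. Both parts of the defect are then positive for large $\lambda$, by the hypothesis on $u^A$. Formula \eqref{shortD} can be written as
$$ D=a^2\Big(\frac{\partial_y\rho_+}{t_y}+\frac{\partial_x\rho_-}{t_x}\Big)+aa_t\rho-3a^2a_sj. $$
The quantities $\rho$, $a_t$, $a_s$, $t_x$, $t_y$ are smooth functions of $(Y,Y_x,Y_y)$, and applying $\partial_y$ to our expansions produces no factor of $\lambda$. Thus
$$ D^\lambda=\big(D_0+a^2m_\vartheta/\tau^A\big)(x,y,\lambda x)+O(1/\lambda), $$
where $D_0(x,y,\vartheta)$ is smooth, does not involve $m$, and is independent of $\vartheta$ outside $K\times J$. Put $D_1=\overline{\tau^AD_0}\big/\overline{\tau^A}$, and define the periodic function $m$ by $a^2m_\vartheta=\tau^A(D_1-D_0)$ and $\overline m=0$. Then $m$ is supported over $K\times J$, and $D^\lambda\to D_1$ uniformly.

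To identify the limit, we write \eqref{shortD} in a second way:
$$ D=\tfrac12\partial_t\big(\langle V_+,V_-\rangle+\sigma\big)-\partial_s\big(\sigma\langle u,V_-\rangle+a^3(1-2\rho_-)\big). $$
As functions of $(t,s)$, the quantities $a^\lambda$, $V_-^\lambda$, $\rho_-^\lambda$ converge uniformly to $a$, $V_-$, $\rho_-$. Moreover $u^\lambda$ and $V_+^\lambda$ converge weakly to $u$ and $V_+$, because $\eta^\lambda\to\eta$ with bounded gradient. Hence $D^\lambda\to D$ as distributions, and $D_1=D$.
\end{proof}

\section{Adding a traveling wave}\label{wavesection}

The condition $A_y=pY$ in Lemma \ref{oscillation} allows the amplitude to change in only one of four directions. We now remove this restriction by first sending a much smaller wave across the path of the one we want.

\begin{proposition}\label{step}
Let $(\eta,\sigma)$ be a short motion with nondegenerate data, and let $S$, $c$, $R$ be as in Section \ref{coordinates}. Let $U(t,s,\vartheta)\in\R^2$ be continuous and supported over the disc of radius $cR/4$ about a point of $S$, with
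\begin{equation}\label{room}
\overline U=0\qquad\text{and}\qquad\abs{u+U}^2<1-\rho_-\quad\text{on }\Omega.
\end{equation}
Then for every $\eps>0$ there are a short motion $(\tilde\eta,\tilde\sigma)$ with the same data, at distance $d<\eps$, and a continuous real function $\varphi(t,s)$, such that on $\Omega$
$$ \abs{\tilde u-u-U(t,s,\varphi)}+\abs{\tilde v-v-aU(t,s,\varphi)}+\abs{\tilde\rho_--\rho_-}<\eps. $$
The same is true with $\rho_-$ replaced by $\rho_+$ and $aU$ by $-aU$.
\end{proposition}

\begin{proof}
By the symmetry between $x$ and $y$ we need only prove the first statement. Since the inequality \eqref{room} is strict on the closed diamond, it survives the small changes made below.

Choose four closed discs with disjoint $x$-projections in each of the two rectangles $\frac32<\pm x<\frac74$, $-2<y<-1$. By Lemma \ref{independent} we may assume that the patch $Y$ spans $\R^4$ on all eight. (The coordinates move slightly when the tension changes, which does no harm.) Now regard $U$ as a function of $(x,y,\vartheta)$, supported over $(-1,1)^2$. After mollifying we may assume it is smooth. By \eqref{newstate}, the amplitude we would like to use is
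$$ A^*=2hat_x\,(0,0,U),\qquad\text{for which}\quad\tau^{A^*}=t_x\quad\text{and}\quad u^{A^*}=u+U. $$

Take a finite set of points $y_k\in(-1,1)$ which is $\delta$-dense in $[-1,1]$. Applying Lemma \ref{twisting} repeatedly, we perturb $Y$ so that it spans $\R^4$ on each of the segments $\frac32\le\pm x\le\frac74$, $y=y_k$. The same is then true for all $y$ in a compact neighborhood $K\subset(-1,1)$ of the $y_k$. Let $\chi(y)$ be a cutoff supported in $K$ and equal to $1$ on a smaller neighborhood $K'$. There is a smooth function $\psi$ with $\psi'$ supported in $K'$ and $\abs{\psi(y)-y}\le2\delta$ on $[-1,1]$. Replacing $A^*$ by $A^*(x,\psi(y),\vartheta)$ changes it by $O(\delta)$. So we may assume that $A^*_y=0$ for $y\notin K'$, with $A^*$ still supported over $(-1,1)^2$.

Next we add the auxiliary wave. Let
$$ g(\vartheta)=\sqrt2\,(\cos\vartheta,\sin\vartheta,\cos2\vartheta,\sin2\vartheta),\qquad\text{so that}\quad\overline g=0\quad\text{and}\quad\overline{g\otimes g}=I. $$
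Using Gram matrices as in \eqref{gram} on the two intervals $\frac32\le\pm x\le\frac74$, we find a smooth $B(x,y,\vartheta)$ supported over $[-\frac74,\frac74]\times K$, such that $\overline B=0$, $B_x$ is a multiple of $Y$, and $B=\chi(y)g(\vartheta)$ for $\abs x\le\frac32$. For small $\kappa>0$ the symmetric version of Lemma \ref{oscillation} applies to $\kappa B$. It gives patches $Z=Y^\mu\rightsquigarrow Y$, which differ from $Y$ by $O(\kappa)$ in $C^1$ once $\mu$ is large, and which satisfy
\begin{equation}\label{helper}
Z_y=Y_y+\kappa g(\mu y)+O(1/\mu)\qquad\text{for }\abs x\le\tfrac32,\ y\in K'.
\end{equation}
Here and below $\kappa$ is fixed before $\mu$.

For a smooth $\R^4$-valued function $F(x,y,\vartheta)$ with $F=0$ at $y=-3$ and $F_y=0$ for $y\notin K'$, define
$$ b_F=\kappa^{-1}\langle F_y,g(\mu y)\rangle,\qquad \Int F=\int_{-3}^yb_FZ_y\,dy. $$
If $F$ is independent of $\mu$, then \eqref{helper} and averaging give $\Int F=F+O(1/\mu)$ for $\abs x\le\frac32$. Fix a smooth function $\psi_1(y)$ which rises from $0$ to $1$ and has derivative supported in $K'$. The linear map $N(x)\colon e\mapsto\Int(\psi_1e)|_{y=3}$ of $\R^4$ is $I+O(1/\mu)$, hence invertible. This shows in particular that $Z_y$, and therefore $Z$, spans $\R^4$ on $\{x\}\times[-1,1]$ for $\abs x\le\frac32$. Now set
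$$ F=A^*-\psi_1N^{-1}\big(\Int A^*|_{y=3}\big),\qquad A=\Int F-b_FZ, $$
both extended by zero for $\abs{x}\ge1$. Then $\Int F$ vanishes for $y\ge1$, so $A$ is supported over $[-1,1]^2$. Furthermore
$$ \overline A=0,\qquad A_y=-(\partial_yb_F)Z,\qquad A\equiv A^*+O(1/\mu)\quad\text{modulo }Z. $$
Thus $\tau^A$ and $u^A$, computed for the patch $Z$, are as close as we like to $t_x$ and $u+U$. By \eqref{room}, Lemma \ref{oscillation} applies to $Z$ and $A$.

We choose in turn $\delta$, the perturbation from Lemma \ref{twisting}, $\kappa$, $\mu$, and finally $\lambda$. This gives a sequence of patches $Y_n\rightsquigarrow Y$ in which $V_+$ has been changed by $2aU(x,y,\lambda x)+o(1)$, while $V_-$ and $\rho_-$ have been changed by $o(1)$. Lemma \ref{gluing} and \eqref{riemann} finish the proof. On the support of $U$, the phase $\varphi$ is $\lambda$ times the first component of $\Psi_n^{-1}$.
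\end{proof}

\section{The $h$-principle}\label{hsection}

We will call an application of Proposition \ref{step} a \emph{step}, and the number $\eps$ its \emph{error}. Before corrugating a curve we need to get rid of the zeros of its tangent vector $u$, which we now treat as a complex number.

\begin{lemma}\label{zeros}
Suppose that $u$ has a continuous logarithm $\ell$ on a compact set $E\subset[0,T)\times[0,1]$. Let $B$ be a closed disc as in Proposition \ref{step}, and $B_0$ a smaller concentric closed disc. There is a $U$ supported over $B$ which satisfies \eqref{room} and is arbitrarily small on $E$, such that after the corresponding step, with sufficiently small error, $\tilde u$ has a continuous logarithm on $E\cup B_0$.
\end{lemma}

\begin{proof}
Let $r=(1-\rho_-)^{1/2}$, so that $r>\abs u$ on $B$. Take a fine partition of unity $\{\psi_i\}$ on $B$ and points $p_i\in\operatorname{supp}\psi_i$, with $p_i\in E$ whenever this is possible. If $p_i\in E$, put $\ell_i=\ell_i'=\ell(p_i)$. Otherwise choose $\ell_i$ and $\ell_i'$ so that $e^{\ell_i}$ and $e^{\ell_i'}$ have modulus $\frac12(\abs u+r)(p_i)$ and midpoint $u(p_i)$. For $p\in B$, consider the piecewise constant function of $\vartheta$ with values $\ell_1,\ell_1',\ell_2,\dots$ on consecutive arcs of lengths $\pi\psi_1(p),\pi\psi_1(p),\pi\psi_2(p),\dots$. Let $\Lambda(p,\vartheta)$ be its convolution with a nonnegative mollifier in $\vartheta$.

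The function $\Lambda$ is continuous. If we take the partition fine and then the mollifier narrow, $\overline{e^\Lambda}$ is as close as we like to $u$, and $\Lambda$ is as close as we like to $\ell$ on $E\cap B$. The values of $\Lambda(p,\cdot)$ are convex combinations of those $\ell_i$ and $\ell_i'$ with $\psi_i(p)>0$. Hence $c_0\le\abs{e^\Lambda}\le r-c_0$, for a constant $c_0>0$ which works for all fine partitions. It follows that $U=\chi\,(e^\Lambda-\overline{e^\Lambda})$ satisfies \eqref{room}, where $\chi$ is a cutoff supported in $B$ and equal to $1$ on $B_0$. After the step, $\tilde u$ has a logarithm near $\ell$ on $E$ and a logarithm near $\Lambda(p,\varphi(p))$ on $B_0$. On the intersection these are close to each other, hence equal.
\end{proof}

\begin{theorem}\label{hprinciple}
Let $(\eta,\sigma)$ be a short motion with nondegenerate data $(\gamma,w)$. Let $\eps>0$ and $0\le t_*<T$. Then there are infinitely many weak geodesics $(\tilde\eta,\tilde\sigma)$ on $(0,T)$, all equal for $t\le t_*$, with the following properties.
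\begin{enumerate}
\item $\tilde\eta$ is $C^1$ on $\Omega$, and $\tilde\sigma/\sigma_0$ is continuous and lies between two positive constants.
\item The energy production $\tilde D$ is a continuous function, and the distance \eqref{distance} from $(\eta,\sigma)$ is less than $\eps$.
\item $\abs{\tilde\eta_t-\eta_t}\le C\sup\sqrt\sigma$, where $C$ is an absolute constant.
\item If $\abs{\gamma'}\equiv1$, then $(\tilde\eta,\tilde\eta_s,\tilde\eta_t)\to(\gamma,\gamma',w)$ uniformly on $0<s<1$ as $t\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
First we recall the corrugation. Given $u\ne0$ and $m\ge0$, let $r=(\abs u^2+m)^{1/2}$. The Bessel function $J_0(\alpha)=\overline{e^{i\alpha\sin\vartheta}}$ decreases from $1$ to $0$ on an interval $[0,\alpha_0]$ with $\alpha_0<\pi$. Define $\alpha$ in this interval by $J_0(\alpha)=\abs u/r$, and define $U$ by
\begin{equation}\label{kuiper}
u+U=re^{i\alpha\sin\vartheta}\,u/\abs u.
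\end{equation}
Then $U$ is continuous in $(u,m,\vartheta)$, with $\overline U=0$ and $\abs{u+U}^2=\abs u^2+m$. Since $\alpha^2\lesssim1-J_0(\alpha)^2=m/r^2$, we have $\abs U\lesssim\sqrt m$. Also $(u+U)/u$ avoids the closed negative real axis. So a step with this $U$ and small error preserves the existence of a continuous logarithm on a compact set.

Since $\gamma'\ne0$, the given $u$ has a continuous logarithm on some set $E_0=[0,t_1]\times[0,1]$. Exhaust $\Omega$ by compact sets $K_k$, each lying in the interior of the next. Stage $k\ge1$ of the construction has three parts, in which $u$ and $\rho_\pm$ always refer to the current short motion.
\begin{itemize}
\item[(a)] Cover $K_{k+1}$ by small discs, and use Lemma \ref{zeros} on each in turn to extend the logarithm to $E_0\cup K_{k+1}$.
\item[(b)] Using a fine grid, take cutoffs $\chi_i\colon\Omega\to[0,1]$ supported in small discs inside $K_{k+1}$. We can arrange that at most nine are nonzero at any point, and that at each point of $K_k$ one of them equals $1$. For each $i$ in turn, take a step with the profile \eqref{kuiper} and $m=\chi_i\max(\rho_+-4^{-k},0)$. Up to its error, this lowers $\rho_+$ by $m$ and leaves $\rho_-$ alone.
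\item[(c)] Do the same for $\rho_-$, using the second version of Proposition \ref{step}.
\end{itemize}
In (a), the size of $U$ on the set where we already have a logarithm is counted among the errors. We make the errors of stage $k$ add up to at most $4^{-k}\eps'$, and likewise the changes in $a$. Here $\eps'$ is small compared to $1$, $\eps$, $\inf\sigma/\sigma_0$, and $\sup a$. Then $\sigma/\sigma_0$ stays within fixed positive bounds. Consequently the permissible size of the discs depends only on $k$, and the coverings can be chosen in advance.

At the end of stage $k$ we have $\rho\lesssim4^{-k}$ on $K_k$. Parts (b) and (c) of stage $k$ change $u$ and $v/\sup a$ at a point $p$ by at most a constant times
\begin{equation}\label{increment}
\rho(p)^{1/2}+2^{-k},
\end{equation}
where $\rho$ is the defect at the start of (b). Let $k(p)$ be the first $k\ge1$ with $p\in K_{k+1}$. Before part (b) of stage $k(p)$, only steps from part (a) can have $U\ne0$ at $p$. These preserve $v-au$ up to errors, and $\abs u\le1$, so their total effect on $v(p)$ is $O(\sup a)$. From then on part (a) contributes only errors at $p$. The quantity \eqref{increment} is $O(1)$ for $k=k(p)$ and $k=k(p)+1$, and it is $O(2^{-k})$ afterwards.

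Thus $u$ and $v$ stay bounded and converge locally uniformly in $\Omega$, while $\abs j\le\rho\to0$ there. The motions are also Cauchy in the distance $d$. By dominated convergence the limit satisfies \eqref{weakform}, and the first formula in \eqref{shortD} turns into \eqref{weakD}. This proves (1)--(3).

For (4), let $u_k,v_k,\rho_k$ belong to the short motion at the start of stage $k$. On $E_0$ part (a) contributes only errors, and the defect increases only by errors. So the argument above gives
$$ \abs{\tilde u-u_k}+\abs{\tilde v-v_k}\lesssim\rho_k^{1/2}+2^{-k}\qquad\text{on }E_0\cap\Omega. $$
As $t\to0$ we have $(u_k,v_k,\rho_k)\to(\gamma',w,0)$ uniformly. Since $k$ is arbitrary, (4) follows.

To get many solutions, fix $t^*\in(t_*,T)$. We run the construction simultaneously on a finite list of short motions which agree, along with their splittings and logarithms, up to a time $t'$; initially $t'=t^*$. Every change of tension coming from Lemma \ref{independent} is made in all motions on the list. In each part of each stage, let $\theta$ bound the duration of the diamonds. We first take the steps centered before time $t'-\theta$, using the same $U$ and the same patches for all the motions. By uniqueness for \eqref{linear}, they still agree up to time $t'$. We then take the remaining steps separately for each motion. By Lemma \ref{gluing} they now agree up to time $t'-2\theta$, which becomes the new $t'$. The diamonds can be as small as we please, so we can keep $t'>t_*$ forever.

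At the start of each stage we add to the list a copy of its first member, with a small nonzero change of tension supported in $t>t^*$. We take all later errors so small that the tensions on the list remain distinct in the limit. This produces infinitely many weak geodesics.
\end{proof}

The hypothesis is close to necessary. If weak geodesics with uniformly bounded velocity converge uniformly, together with their tensions, then the limit satisfies \eqref{evolution} and $\abs{\eta_s}\le1$.

\section{Global existence and nonuniqueness}\label{globalsection}

By Theorem \ref{hprinciple}, global existence is reduced to a control problem: we must choose the tension so that the solution of the linear equation \eqref{evolution} stays short forever. We do this by increasing the tension so quickly that the wave equation imitates the heat equation.

\begin{proposition}\label{globalshort}
Every smooth compatible pair $(\gamma,w)$ is the data of a short motion with $T=\infty$.
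\end{proposition}

\begin{proof}
We use $\sigma=b(t)\sigma_0$, and write $\Leg=\Leg_{\sigma_0}$. Begin with a constant $b>\frac12\sup\abs{w'}^2$. At $t=0$ we have $\rho=\rho_t=0$, and since $u_{tt}=\partial_s^2(\sigma u)$,
$$ \tfrac12\rho_{tt}=b\,\big(2+\sigma_0\abs{\gamma''}^2\big)-\abs{w'}^2>0. $$
Hence $\rho>0$ on some interval $0<t\le t_1$.

Next, for small $\kappa>0$, introduce a new time $\tau\in[0,\tau_1]$ and choose $b$ by
$$ t=t_1+\kappa(1-e^{-\tau/\kappa}),\qquad b=\kappa^{-1}e^{2\tau/\kappa}. $$
Then \eqref{evolution} becomes $\kappa\eta_{\tau\tau}+\eta_\tau+\Leg\eta=0$, and the values of $\eta$ and $\eta_\tau$ at $\tau=0$ do not depend on $\kappa$. Let $\zeta=e^{-\tau\Leg}\eta(t_1)$, which decays exponentially with all derivatives because it is odd. The difference $z=\eta-\zeta$ satisfies $\kappa z_{\tau\tau}+z_\tau+\Leg z=-\kappa\zeta_{\tau\tau}$ and $z(0)=0$. Pairing with $z_\tau$ gives
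\begin{equation}\label{parabolic}
\kappa\norm{z_\tau}^2+\norm{\Leg^{1/2}z}^2=O(\kappa)
\end{equation}
uniformly in $\tau$, in each of the norms $\norm{f}=\norm{\Leg^kf}_{L^2}$.

For any unit vector $e$, the function $f=\langle e,\zeta_s\rangle$ solves $f_\tau=\sigma_0f_{ss}-4sf_s-2f$. At a positive maximum over $[-1,1]$ the right side is negative, even if the maximum is at an endpoint. So $\sup_s\abs{\zeta_s}$ does not increase. By \eqref{parabolic}, $\abs u$ stays below a constant less than $1$ when $\kappa$ is small.

After $\tau=\tau_1$ we hold $b$ fixed. Then $b^{-1}\norm{\eta_t}^2+\norm{\Leg^{1/2}\eta}^2$ is conserved, and it equals the value of $\kappa\norm{\eta_\tau}^2+\norm{\Leg^{1/2}\eta}^2$ at $\tau_1$. This is as small as we like for large $\tau_1$ and small $\kappa$. By the Sobolev inequality we get $\abs u\le\frac12$ from then on.

Finally we mollify $b$ in time. This changes nothing for small or large $t$. The mollified functions have a common positive lower bound and uniformly bounded variation, and they converge in $L^1_{\mathrm{loc}}$. So the energy estimates for \eqref{linear} hold uniformly, and the solutions converge with all their $s$-derivatives, uniformly in time. A fine enough mollification therefore gives a short motion.
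\end{proof}

\begin{theorem}\label{global}
Let $(\gamma,w)$ be smooth, odd, and compatible, and suppose there is no interval on which $\gamma''$ and $w'$ both vanish. Then there are infinitely many weak geodesics on $(0,\infty)$ with data $(\gamma,w)$. Each has bounded velocity and is $C^1$ on $[0,\infty)\times(0,1)$. Its tension lies between two positive multiples of $1-s^2$ and satisfies $[\sigma]_\omega<\infty$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{hprinciple} to the short motion of Proposition \ref{globalshort}.
\end{proof}

The hypothesis holds whenever $(\gamma'',w')$ has no zero of infinite order, which is an open and dense condition. Among real-analytic data it excludes only the straight whip at rest, for which there is the stationary solution. It allows $w=0$, so a curved whip at rest can start to move by itself. Thus the energy of these solutions can increase, and the bound we obtain for it may be far above its initial value. We have not shown that smooth data admit global weak geodesics of nonincreasing energy. We can show, however, that even a local energy inequality does not single out one solution for rough data.

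\begin{theorem}\label{dissipative}
Let $T<\infty$, and let $\gamma$ and $w$ be smooth and odd, with $\abs{\gamma'+tw'}\le1$ for $0\le t\le T$. For every $\eps>0$ there are infinitely many weak geodesics on $(0,T)$, all with the same data, which are $C^1$ on $[0,T)\times(0,1)$ and satisfy
$$ \abs{\eta-\gamma-tw}+\abs{\eta_t-w}<\eps,\qquad[\sigma]_\omega<\infty,\qquad D\le-c_0\,(1-s^2) $$
for some $c_0>0$.
\end{theorem}

\begin{proof}
After shrinking and perturbing $\gamma$ and $w$ slightly, we may assume that they are polynomials, that $\abs{\gamma'+tw'}<1$ on an interval $-\delta\le t\le T$, and that $(\gamma-\delta w,w)$ is nondegenerate. Solve \eqref{evolution} with these data at time $-\delta$, using the tension $\sigma=\kappa e^{-Mt}\sigma_0$. The difference $\xi=\eta-\gamma-tw$ satisfies \eqref{linear} with zero data and $F=O(\kappa)$. Since the tension decreases in time, the energy estimate gives $\xi_t=O(\kappa)$ in every Sobolev norm. Thus $\eta\to\gamma+tw$ in $C^\infty$ as $\kappa\to0$.

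By \eqref{shortD} we have $D=\sigma(\rho_t-\frac12M\rho)$, which is at most $-\sigma$ if we take $M$ large and then $\kappa$ small. Now apply Theorem \ref{hprinciple} on $(-\delta,T)$, with $t_*=0$ and with distance much smaller than $\kappa e^{-MT}$, and restrict the solutions to $t\ge0$. By property (3) their velocities differ from $w$ by $O(\sqrt\kappa)$.
\end{proof}

If $\abs{\gamma'}<1$, the hypothesis holds for every smooth $w$ once $T$ is small. So the data with infinitely many dissipative solutions are dense in $\Arc\times L^2$, using the uniform topology on $\Arc$ and odd velocities. The hypothesis also holds with $T=1$ and $w=\gamma_1-\gamma$, for any two smooth arcs $\gamma$ and $\gamma_1$. Hence the chord joining them in the flat ambient space is a limit of weak geodesics of $\Arc$, with convergence of the velocities and therefore of the lengths. The positive curvature found in \cite{geometry} is invisible to these geodesics, much as Gauss curvature is invisible to the surfaces of Nash and Kuiper.

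\section{Rigidity for Lipschitz tension}\label{rigidsection}

\begin{proposition}\label{conservation}
A weak geodesic whose tension is Lipschitz in $(t,s)$ has $D=0$. In particular its energy is constant.
\end{proposition}

\begin{proof}
Let $u_\kappa$ and $v_\kappa$ be mollifications in $(t,s)$. By the Friedrichs commutator lemma, $\partial_s\big((\sigma u)_\kappa-\sigma u_\kappa\big)\to0$ in $L^2_{\mathrm{loc}}$ of the open strip. Since $\partial_tu_\kappa=\partial_sv_\kappa$ and $\partial_tv_\kappa=\partial_s(\sigma u)_\kappa$, we obtain in the limit
$$ \tfrac12\partial_t\big(\abs v^2+\sigma\abs u^2\big)-\partial_s\big(\sigma\langle u,v\rangle\big)=\tfrac12\sigma_t\abs u^2. $$
As $\abs u=1$, this says that $D=0$ in the open strip. The flux is $O(1-s^2)$, so the identity extends to test functions which do not vanish at $s=\pm1$.
\end{proof}

The question of weak-strong uniqueness for whips was raised in \cite{SV}. We prove it for weak geodesics by the relative energy method of Dafermos~\cite{dafermos} and DiPerna~\cite{diperna}. The relative energy gives no control of the difference of the tensions, but the term containing that difference turns out to be a Jacobian.

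\begin{theorem}\label{weakstrong}
Let $(\hat\eta,\hat\sigma)$ be a smooth solution of \eqref{evolution}--\eqref{constraint} on $[0,T]$, with $T<\infty$ and data $(\gamma,w)$. Let $(\eta,\sigma)$ be a weak geodesic with the same data, such that $\norm{\eta_t(t)}_{L^2}\le\norm w_{L^2}$ for all $t$. Then $\eta=\hat\eta$. In particular this holds whenever $\sigma$ is Lipschitz.
\end{theorem}

\begin{proof}
The smooth tension solves $\hat\sigma_{ss}-\abs{\hat\eta_{ss}}^2\hat\sigma=-\abs{\hat\eta_{st}}^2$, and the smooth solution conserves energy. So by the maximum principle and Hopf's lemma, $\hat\sigma/\sigma_0$ is smooth and positive unless $w=0$, in which case $\hat\sigma=0$. Either way $\abs{\hat\sigma_t}\lesssim\hat\sigma$. Set
$$ H=\tfrac12\int_{-1}^1\abs{v-\hat v}^2+\hat\sigma\abs{u-\hat u}^2\,ds. $$
Test the equation $v_t=\partial_s(\sigma u)$ against $\hat v$, and test $u_t=v_s$ against $\hat\sigma\hat u$. Using $\abs u=\abs{\hat u}=1$ and the energy inequality, we get
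\begin{equation}\label{relative}
H(t)\le\int_0^t\!\!\int_{-1}^1\tfrac12\hat\sigma_t\abs{u-\hat u}^2+(\sigma-\hat\sigma)\langle u,\hat u_t\rangle\,ds\,dt.
\end{equation}

Write $\hat u_t=\beta\hat u^\perp$, and let $\wedge$ denote the determinant of two vectors. Put $\xi=\eta-\hat\eta$ and $\psi=\int_0^t(\sigma u-\hat\sigma\hat u)\,dt$. Then $\psi_s=\xi_t$, so $\psi$ is Lipschitz, and $\psi$ vanishes at $s=\pm1$. The last term in \eqref{relative} is $-\beta\,\xi_s\wedge\psi_t$. Since $\xi_t\wedge\psi_s=0$, we have
\begin{equation}\label{jacobian}
\xi_s\wedge\psi_t=\xi_s\wedge\psi_t-\xi_t\wedge\psi_s=\partial_t(\xi_s\wedge\psi)-\partial_s(\xi_t\wedge\psi),
\end{equation}
and therefore
$$ \int_0^t\!\!\int\beta\,\xi_s\wedge\psi_t\,ds\,dt=\int\beta\,\xi_s\wedge\psi\,ds-\int_0^t\!\!\int(\beta_t\xi_s-\beta_s\xi_t)\wedge\psi\,ds\,dt. $$
Integrate the two terms containing $\xi_s$ by parts in $s$. In $L^2$ norms we have $\norm\psi\lesssim\norm{\psi_s}=\norm{\xi_t}\lesssim H^{1/2}$ and $\norm\xi^2\lesssim\int_0^tH$. Hence
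$$ H(t)\lesssim\int_0^tH+H(t)^{1/2}\Big(\int_0^tH\Big)^{1/2}, $$
and Gronwall's inequality gives $H=0$. The last assertion follows from Proposition \ref{conservation}.
\end{proof}

Thus Lipschitz tension implies conservation of energy, and it implies uniqueness as long as a smooth solution exists. By Theorems \ref{global} and \ref{dissipative}, both conclusions fail for every modulus of continuity with $\omega(r)/r\to\infty$.

\appendix

\section{Closed strings}\label{circleappendix}

For a closed string we let $s\in S^1$, drop the symmetry conditions, and take $\sigma_0=1$ and $\Omega=(0,T)\times S^1$.

\begin{theorem}
Theorems \ref{hprinciple}, \ref{global}, \ref{dissipative}, and \ref{weakstrong} and Proposition \ref{conservation} hold for closed strings, with $S^1$ in place of $0<s<1$ and $1$ in place of $1-s^2$. In particular, smooth nondegenerate compatible data admit infinitely many weak geodesics $\eta\in C^1([0,\infty)\times S^1)$ with positive continuous tension.
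\end{theorem}

\begin{proof}
The center of mass moves uniformly, and we subtract it. Having mean zero then replaces oddness in the estimates for \eqref{linear}. Sections \ref{patchsection} and \ref{wavesection} are unchanged, and in Theorem \ref{dissipative} we use trigonometric polynomials. There are four other modifications.

In Lemma \ref{independent} we find that $z$ and $z_t$ are constant at $t=0$. Since $g$ is orthogonal to the solutions $1$ and $t$, Green's identity shows that both constants vanish.

In Section \ref{hsection} we use logarithms of $u/\gamma'$ rather than of $u$. On a small disc this makes no difference.

In Proposition \ref{globalshort} we start with the time-independent tension solving $\sigma''-\abs{\gamma''}^2\sigma=-1-\abs{w'}^2$. It exists and is positive by the maximum principle, since $\gamma''\not\equiv0$, and it gives $\rho_{tt}=2$ at $t=0$. After time $t_1$ we use $\sigma=b(t)$ as before, with the ordinary heat equation on $S^1$, and at the end we mollify $\sigma$ in time.

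In Theorem \ref{weakstrong} the smooth tension is again either positive or identically zero, but the mean of $\psi$ is no longer controlled by a boundary condition. We have $u\wedge\psi_t=-\xi_s\wedge\hat\sigma\hat u$. So the second identity in \eqref{jacobian}, with $\eta$ in place of $\xi$, gives for every smooth function $f$
$$ \Big\lvert\int f\,u\wedge\psi\,ds\Big\rvert\lesssim\int_0^t\big(\norm\xi+\norm{\xi_t}+\norm\psi\big)\,dt. $$
Take for $f$ the two components of $\hat u$. The matrix $\int\hat u\otimes\hat u\,ds$ is positive definite for a smooth closed curve, so $\int\hat u\otimes u\,ds=\int\hat u\otimes\hat u\,ds+O(\norm\xi)$ is invertible for small $t$. Since $\psi$ differs from its mean by $O(\norm{\xi_t})$, Gronwall's inequality yields $\norm\psi\lesssim\norm{\xi_t}+\int_0^t\norm{\xi_t}$. This is enough for the final estimate on $H$, and we get $\eta=\hat\eta$ for a short time. The same argument applies starting from any time up to which the solutions agree, so they agree on $[0,T]$.
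\end{proof}

\makeatletter \renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother

\begin{thebibliography}{99}

\bibitem{brenier} Y. Brenier, \emph{Non relativistic strings may be approximated by relativistic strings}, arXiv:math/0610148.

\bibitem{CVY} R. M. Chen, A. F. Vasseur, and C. Yu, \emph{Non-uniqueness for continuous solutions to 1D hyperbolic systems}, arXiv:2407.02927.

\bibitem{dafermos} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{DS1} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. \textbf{170} (2009), 1417--1436.

\bibitem{DS2} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. \textbf{193} (2013), 377--407.

\bibitem{diperna} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

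\bibitem{gromov} M. Gromov, \emph{Partial differential relations}, Springer, Berlin, 1986.

\bibitem{IT1} T. Iguchi and M. Takayama, \emph{Well-posedness of the initial boundary value problem for the motion of an inextensible hanging string}, arXiv:2502.16904.

\bibitem{IT2} T. Iguchi and M. Takayama, \emph{Non-stationary motion of an inextensible closed string}, arXiv:2611.20814.

\bibitem{kuiper} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{lax} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. \textbf{24} (1957), 627--646.

\bibitem{MR} A. Majda and R. Rosales, \emph{Resonantly interacting weakly nonlinear hyperbolic waves I}, Stud. Appl. Math. \textbf{71} (1984), 149--179.

\bibitem{nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

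\bibitem{motion} S. C. Preston, \emph{The motion of whips and chains}, J. Differential Equations \textbf{251} (2011), 504--550.

\bibitem{geometry} S. C. Preston, \emph{The geometry of whips}, Ann. Global Anal. Geom. \textbf{41} (2012), 281--305.

\bibitem{reeken} M. Reeken, \emph{The equation of motion of a chain}, Math. Z. \textbf{155} (1977), 219--237.

\bibitem{SV} Y. \c{S}eng\"ul and D. Vorotnikov, \emph{Generalized solutions for inextensible string equations}, J. Differential Equations \textbf{262} (2017), 3610--3641.

\bibitem{serre} D. Serre, \emph{Un mod\`ele relax\'e pour les c\^ables inextensibles}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{25} (1991), 465--481.

\bibitem{SL} H. J. Sussmann and W. Liu, \emph{Limits of highly oscillatory controls and the approximation of general paths by admissible trajectories}, Proc. 30th IEEE Conference on Decision and Control (1991), 437--442.

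\bibitem{thess} A. Thess, O. Zikanov, and A. Nepomnyashchy, \emph{Finite-time singularity in the vortex dynamics of a string}, Phys. Rev. E \textbf{59} (1999), 3637--3640.

\bibitem{wiedemann} E. Wiedemann, \emph{Existence of weak solutions for the incompressible Euler equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 727--730.

\end{thebibliography}

\end{document}
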